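\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\def\R{{\mathbb R}}
\def\O{{\Omega}}
\def\n{{\nabla}}
\def\sh{{\sharp}}
\def\e{{\varepsilon}}
\def\cC{{\mathscr C}}
\def\cD{{\mathscr D}}
\def\one{{\mathbf 1}}
\def\tw{{\widetilde w}}
\numberwithin{equation}{section}

\begin{document}
\title{Sharp stability for the Talenti inequality\\ under Steiner symmetrisation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\sh$ be the Steiner symmetrisation in $k$ of the $d$ variables, $1\le k\le d$, and let $u_{f,\O}\in W^{1,2}_0(\O)$ solve $-\Delta u_{f,\O}=f\geq0$. By a theorem of Alvino, D\'iaz, Lions and Trombetti, symmetrising $\O$ and $f$ increases every $L^p$ norm of the solution. We show that if $\O^\sh$ is smooth, bounded and connected, then the increase controls the square of the distance from $(\O,f)$ to the translates of $(\O^\sh,f^\sh)$. The open set $\O$ is arbitrary and the exponent is optimal. We obtain the same stability of the domain for the first eigenvalue and for the heat equation, and an interior estimate when $\O^\sh$ is merely regular for the Dirichlet problem. The proof rests on polarisation and the Harnack inequality. It assumes no earlier stability result, and the sharp Saint-Venant and Faber-Krahn inequalities are recovered when $k=d$.
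\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Scope of the paper and state of the art}
For an open set $\O\subset\R^d$ of finite volume, $d\ge2$, and for $f\in L^\infty(\O)$, consider the solution of
\begin{equation}\label{Eq:Poisson}
\begin{cases}-\Delta u_{f,\O}=f&\text{ in }\O,\\ u_{f,\O}\in W^{1,2}_0(\O).\end{cases}
\end{equation}
Talenti \cite{Tal} proved that, when $f\ge0$ and $\sh$ is the Schwarz symmetrisation,
\begin{equation}\label{Eq:Comp}
\int_\O j(u_{f,\O})\le\int_{\O^\sh}j(u_{f^\sh,\O^\sh})\quad\text{ for every convex increasing $j$.}
\end{equation}
Acampora, Lamboley \& Mazari-Fouquer \cite{ALM} recently showed that this inequality is quadratically stable in both $\O$ and $f$.

The Schwarz symmetrisation retains nothing of $\O$ but its volume. Inequality \eqref{Eq:Comp} also holds when only $k$ of the variables are symmetrised, as was shown by Alvino, D\'iaz, Lions \& Trombetti \cite{ADLT}; see also \cite{Bae,BS}. Every Steiner symmetric domain is then extremal in its own class. The purpose of this article is to prove sharp stability for this whole family of inequalities.

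The argument of \cite{ALM} has three ingredients: the pointwise inequality $u_{f,\O}^\sh\le u_{f^\sh,\O^\sh}$, the explicit solution in the ball, and the quantitative Saint-Venant inequality of \cite{BDV}. None of them is available when $k<d$. We use reflections instead. If the deficit is small and $\sigma$ is a reflection that preserves the sections, then both the positive and the negative part of $u_{1,\O}-u_{1,\O}\circ\sigma$ are almost harmonic. They have disjoint supports, so the Harnack inequality forces one of them to be small.

\subsection{Main results}
Fix $1\le k\le d$ and write points as $P=(x,y)\in\R^k\times\R^{d-k}$. We identify $z\in\R^k$ with $(z,0)$, and extend functions by zero outside their domain. We set $w_\O:=u_{1,\O}$ and $T(\O):=\int w_\O$.

\begin{definition}
Let $\O_y:=\{x:(x,y)\in\O\}$ and let $\omega_k$ be the volume of the unit ball of $\R^k$.
\begin{itemize}
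\item The \emph{Steiner symmetral} of $\O$ is $\O^\sh:=\{(x,y):\omega_k|x|^k<|\O_y|\}$.
\item The \emph{Steiner rearrangement} $f^\sh$ of $f\ge0$ is defined by $\{f^\sh>t\}=\{f>t\}^\sh$ for $t>0$.
\item An open set $D\neq\emptyset$ is \emph{admissible} if it is bounded and connected, $D^\sh=D$, and $w_D$ is continuous on $\R^d$.
\end{itemize}
\end{definition}
The last condition says that $D$ is regular for the Dirichlet problem. It holds for all Lipschitz domains.

\begin{definition}
Let $D=\O^\sh$ and $z\in\R^k$.
\begin{enumerate}
\item\underline{Domain asymmetry:} $\alpha(\O,z):=|\O\triangle(D+z)|$ and $\alpha(\O):=\inf_{z\in\R^k}\alpha(\O,z)$.
\item\underline{Function asymmetry:} $\displaystyle\mathscr A(f,z):=\int_D|f(\cdot+z)-f^\sh|\,|\n_xw_D|$.
\end{enumerate}
\end{definition}
The weight $|\n_xw_D|$ vanishes in $D$ only on the axis $\{x=0\}$, see \eqref{Eq:q}. Throughout,
\begin{equation}\label{Eq:j}
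j:[0;+\infty)\to\R\text{ is convex and strictly increasing.}
\end{equation}

\begin{theorem}\label{Th:Main}
Let $D$ be admissible and of class $\mathscr C^\infty$, and let $j$ satisfy \eqref{Eq:j}. For every open set $\O$ with $\O^\sh=D$ and every $f\in L^\infty(\O)$, $f\ge0$, $f\not\equiv0$,
\begin{equation}\label{Eq:Main}
\int_Dj(u_{f^\sh,D})-\int_\O j(u_{f,\O})\ge c\inf_{z\in\R^k}\left(\alpha(\O,z)^2+\mathscr A(f,z)^2\right),
\end{equation}
where $c>0$ depends only on $D$, $k$, $j$, $\Vert f\Vert_{L^1}$ and $\Vert f\Vert_{L^\infty}$.
\end{theorem}

\begin{remark}[Regarding the assumptions]
The set $\O$ may be rough, unbounded or disconnected, and one translation serves for both $\O$ and $f$. The connectedness of $D$ cannot be dropped, since distinct components can be translated independently at no cost. The constant is not explicit, because Lemma \ref{Le:Compact} is proved by compactness.
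\end{remark}

Let $\lambda_1$ denote the first Dirichlet eigenvalue.

\begin{corollary}\label{Co:p}
Let $D$, $\O$ and $f$ be as in Theorem \ref{Th:Main}.
\begin{enumerate}
\item For every $p\in[1;+\infty]$, with $c>0$ depending only on $D,k,p,\Vert f\Vert_{L^1}$ and $\Vert f\Vert_{L^\infty}$,
\[\Vert u_{f^\sh,D}\Vert_{L^p}-\Vert u_{f,\O}\Vert_{L^p}\ge c\inf_{z\in\R^k}\left(\alpha(\O,z)^2+\mathscr A(f,z)^2\right).\]
\item With $c,c'>0$ depending only on $D$ and $k$,
\[\lambda_1(D)^{-1}-\lambda_1(\O)^{-1}\ge c\left(T(D)-T(\O)\right)\ge c'\alpha(\O)^2.\]
\end{enumerate}
\end{corollary}

The next theorem deals with non-smooth symmetrals, with the heat semigroup $S^\O_t$ under Dirichlet conditions, and with optimality.

\begin{theorem}\label{Th:Further}
\begin{enumerate}
\item\underline{Interior stability without smoothness:} Let $D$ be any admissible domain and let $K\subset D$ be compact. There is $C=C(D,k,K)$ with the following property. Every open set $\O$ with $\O^\sh=D$ has a centre $z_\O\in\R^k$, independent of $K$, such that
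\begin{equation}\label{Eq:Int1}
\int_K|w_\O(\cdot+z_\O)-w_D|^2+|\n w_\O(\cdot+z_\O)-\n w_D|^2\le C\left(T(D)-T(\O)\right).
\end{equation}
If $k\ge2$, then moreover, for every $f:\O\to[0;1]$,
\begin{equation}\label{Eq:Int2}
\Vert f(\cdot+z_\O)-f^\sh\Vert^2_{L^1(K)}\le C\left(T(D)-T(\O)+\Vert u_{f^\sh,D}\Vert_{L^1}-\Vert u_{f,\O}\Vert_{L^1}\right).
\end{equation}
\item\underline{The heat equation:} In the setting of Theorem \ref{Th:Main}, for every $t>0$ and with $c$ depending also on $t$,
\[\int_Dj(S^D_tf^\sh)-\int_\O j(S_t^\O f)\ge c\,\alpha(\O)^2.\]
\item\underline{Sharpness:} For every $D$, $j$ and $f^\sh$ as in Theorem \ref{Th:Main}, the exponent of $\alpha$ in \eqref{Eq:Main} cannot be lowered. The exponent of $\mathscr A$ cannot be lowered either, even for $\O=D$ and characteristic functions $f$.
\end{enumerate}
\end{theorem}

\begin{remark}\label{Re:Ball}
We prove \eqref{Eq:Main} with $z=z_\O$. If $k=d$, then $D$ is a ball and $|\n w_D|=|x|/d$. Hence \eqref{Eq:Main}, \eqref{Eq:Int2} and Proposition \ref{Pr:Red} together control the unweighted distance $\Vert f(\cdot+z_\O)-f^\sh\Vert_{L^1(\R^d)}^2$.
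\end{remark}

We leave two questions open: the sharp form of \eqref{Eq:Main} when $D$ has corners, and the stability of the initial datum in the heat equation.

\subsection{Bibliography and comparison with our results}
\begin{enumerate}
\item For $k=d$, the sharp Saint-Venant and Faber-Krahn inequalities are due to Brasco, De Philippis \& Velichkov \cite{BDV}. They combine a second variation with free boundary regularity; see \cite{DL} and \cite{AKN} for general forms of these two steps. Guerra, Machado \& Ramos \cite{GMR} obtained computable constants from a strong quantitative isoperimetric inequality. We use none of these tools.
\item Stability of Talenti's inequality was first proved with non-optimal exponents \cite{ABMP}, then sharply for characteristic functions in a ball \cite{AL}, and in general in \cite{ALM}. By Remark \ref{Re:Ball}, our results contain the quadratic $L^1$ stability theorem of \cite{ALM}. We do not recover the weighted asymmetry of that paper.
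\item For $k<d$, equality in the P\'olya-Szeg\H o inequality was studied by Cianchi \& Fusco \cite{CF} and by Capriani \cite{Cap}. The quantitative results we know of assume convexity: they concern the perimeter of convex sets \cite{BCF} and the Dirichlet integral of log-concave functions \cite{BCFP}. We are not aware of an earlier sharp stability result for \eqref{Eq:Comp} with $k<d$, even for the torsional rigidity.
\item Several ideas are borrowed. The proof of Lemma \ref{Le:Cone} by the Riesz inequality follows \cite{ALT,BCFM}. Polarisation is developed in \cite{BS}, and its combination with the strong maximum principle is a standard way to prove symmetry, see \cite{VSW}. Identity \eqref{Eq:Feld} is modelled on the identity of Feldman \cite{Fel} used in \cite{ALM}. The order of the reductions in Section \ref{Se:Red} is that of \cite{ALM}.
\end{enumerate}

\section{Proof of Theorem \ref{Th:Main}}
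In this section $D$ is admissible, and we say when it has to be smooth. The set $\O$ is open with $\O^\sh=D$, and no constant depends on it. We write
\[w:=w_\O,\qquad\delta=\delta(\O):=T(D)-T(\O),\qquad\cD_j(f):=\int_Dj(u_{f^\sh,D})-\int_\O j(u_{f,\O}).\]
For $j(t)=t$ the deficit is denoted by $\cD_1(f)$, and equals $\int f^\sh w_D-\int fw$. Since $|\O|=|D|$, both $\Vert w\Vert_{L^\infty}$ and the Poincar\'e constant of $\O$ are uniformly bounded.

Let $\cC$ be the convex cone of functions $W\ge0$ with $W=W^\sh$. We write $f\prec g$ if $\int f^\sh W\le\int g^\sh W$ for all $W\in\cC$. Equivalently, on almost every section, $\int\Phi(f)dx\le\int\Phi(g)dx$ for all convex non-decreasing $\Phi$ with $\Phi(0)=0$. We use the following classical facts \cite{Bae,BS}.
\begin{itemize}
\item The map $\sh$ preserves order, is a contraction of $L^1$, and satisfies $\int fg\le\int f^\sh g^\sh$ and $f+g\prec f^\sh+g^\sh$.
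\item (P\'olya-Szeg\H o) If $0\le u\in W^{1,2}_0(\O)$, then $u^\sh\in W^{1,2}_0(D)$ and $\Vert\n u^\sh\Vert_{L^2}\le\Vert\n u\Vert_{L^2}$.
\item (Riesz, applied to the sections) If $0\le\kappa\in L^1(\R^d)$ is radially non-increasing, then $\kappa*f\prec\kappa*f^\sh$ and $\kappa*f^\sh\in\cC$.
\end{itemize}
In particular,
\begin{equation}\label{Eq:H1}
\Vert\n(w_D-w^\sh)\Vert_{L^2}^2=T(D)-2T(\O)+\Vert\n w^\sh\Vert_{L^2}^2\le\delta.
\end{equation}

\subsection{Reduction to the torsion deficit}\label{Se:Red}
Let $0\le f\in L^\infty(\O)$, $u:=u_{f,\O}$ and $v:=u_{f^\sh,D}$.

\begin{lemma}\label{Le:Cone}
For every $W\in\cC\cap W^{1,2}_0(D)$,
\begin{equation}\label{Eq:Cone}
\int\n(v-u^\sh)\cdot\n W\ge0.
\end{equation}
Moreover, if $g\in\cC$ is bounded, $\gamma\ge0$ is a constant and $u_{g,D}\ge\gamma w_D$, then $u_{g,D}-\gamma w_D\in\cC$ and
\begin{equation}\label{Eq:Cheb0}
\int g\,(v-u^\sh)\ge\gamma\,\cD_1(f).
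\end{equation}
In particular $v\in\cC$ and $u\prec v$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Cone}]
Test \eqref{Eq:Poisson} with $\min(u/\e,1)\phi$, where $0\le\phi\in\mathscr C^\infty_c(\R^d)$, and let $\e\to0$. This gives $-\Delta u\le f$ in $\R^d$. If $p_t$ is the heat kernel of $\R^d$, it follows that $u\le p_t*u+(\int_0^tp_sds)*f$. Hence
\[\int(u^\sh-p_t*u^\sh)W\le\int_0^t\int(p_s*f^\sh)W\,ds.\]
Dividing by $t$ and letting $t\to0$ yields \eqref{Eq:Cone}.

The function $\psi:=u_{g,D}-\gamma w_D\ge0$ is the only minimiser of $\int|\n\psi|^2-2\int g\psi+2\gamma\int\psi$ in $W^{1,2}_0(D)$. Passing to $\psi^\sh$ does not increase this energy, so $\psi\in\cC$. Now take $W=\psi$ in \eqref{Eq:Cone}. The last claim is the case $\gamma=0$.
\end{proof}

When $D$ is smooth, $w_D$ is comparable to the distance to $\partial D$. The uniform Hopf lemma \cite[Lemma 3.2]{BC} then reads
\begin{equation}\label{Eq:Hopf}
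u_{g,D}\ge c\Big(\int gw_D\Big)w_D\quad\text{ for all bounded }g\ge0,
\end{equation}
with $c=c(D)>0$. Together with \eqref{Eq:Cheb0} it gives
\begin{equation}\label{Eq:Cheb}
\int g\,(v-u^\sh)\ge c\Big(\int gw_D\Big)\cD_1(f)\quad\text{ for all bounded }g\in\cC.
\end{equation}
This replaces the Chebyshev inequality of \cite{ALM}, and does not require $v-u^\sh$ to have a sign.

\begin{proposition}\label{Pr:Red}
Let $D$ be smooth and $f\not\equiv0$. Then $\cD_1(f)\ge c\,(\int f^\sh w_D)\,\delta$ with $c=c(D)>0$. Moreover
\[\cD_j(f)\ge c\,\cD_1(f)\ge c'\delta,\]
with $c,c'>0$ depending only on $D$, $j$, $\Vert f\Vert_{L^1}$ and $\Vert f\Vert_{L^\infty}$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{Pr:Red}]
We have $\cD_1(f)\ge\int f^\sh(w_D-w^\sh)$, so the first claim is \eqref{Eq:Cheb} for the source $1$ and $g=f^\sh$. Since $|D\cap\{w_D<t\}|\le Ct$, we also have $\int f^\sh w_D\ge c\Vert f\Vert_{L^1}^2/\Vert f\Vert_{L^\infty}$. Finally, denoting by $j'$ the right derivative, $\cD_j(f)=\int g(v-u^\sh)$ with
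\[g:=\one_D\int_0^1j'\big(sv+(1-s)u^\sh\big)ds\in\cC.\]
In $D$ we have $g\ge\int_0^1j'(sv)ds$, and $v\ge cw_D$ by \eqref{Eq:Hopf}. Thus $\int gw_D\ge c$, and \eqref{Eq:Cheb} applies.
\end{proof}

\subsection{The interior estimate}
No smoothness of $D$ is used in this subsection. Let $r=|x|$, and call a function \emph{invariant} if it depends only on $(r,y)$. If $\psi$ is smooth and invariant, then so is $q_\psi:=-r^{-1}\partial_r\psi$. We view $q_\psi$ as a function on the connected open set
\[\widehat D:=\{(\xi,y)\in\R^{k+2}\times\R^{d-k}:(|\xi|e_1,y)\in D\}.\]
A direct computation gives $\Delta_{\xi,y}q_\psi=q_{\Delta\psi}$. Hence $q:=q_{w_D}$ is harmonic in $\widehat D$. It is non-negative and not identically zero, so
\begin{equation}\label{Eq:q}
q>0\quad\text{ and }\quad|\n_xw_D|=rq\quad\text{ in }D.
\end{equation}

The non-negative measure $m=m_\O:=\Delta w+1$ on $\R^d$ is carried by the complement of $\O$. Our first task is to show that it is small where $w$ is not. For $\ell>0$ let $\kappa_\ell$ be the normalised characteristic function of the ball $\mathbb B(0;\ell)$. Let $\Gamma_\ell$ be the compactly supported solution of $-\Delta\Gamma_\ell=\delta_0-\kappa_\ell$, which is positive in that ball, and set $c_\ell:=\int\Gamma_\ell=O(\ell^2)$. Then
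\begin{equation}\label{Eq:Mean}
w+\Gamma_\ell*m=\kappa_\ell*w+c_\ell.
\end{equation}
For each $t>0$ we fix a smooth function $\Phi_t$ with $\Phi_t=0$ on $(-\infty;t]$ and $0<\Phi_t''\le1$ on $(t;+\infty)$.

\begin{lemma}\label{Le:Holes}
For every $t>0$ there are $\ell,C>0$ such that $\displaystyle\int\Gamma_\ell*\Phi_t'(w)\,dm\le C\delta$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Holes}]
Write $\Phi=\Phi_t$. The function $\overline w:=\kappa_\ell*w_D+c_\ell\ge w_D$ equals $w_D$ at distance more than $\ell$ from $D^c$. Choose $\ell$ so small that $\overline w\le t$ at distance at most $2\ell$ from $D^c$. Then $\Phi(\overline w)=\Phi(w_D)$ and $\Phi'(\overline w)=\Phi'(w_D)=:W$ in $\R^d$.

Let $e:=w_D-w^\sh$. By \eqref{Eq:Mean}, the Riesz inequality and Taylor's formula,
\[\int\Phi(w+\Gamma_\ell*m)\le\int\Phi(\overline w-\kappa_\ell*e)\le\int\Phi(w_D)-\int(\kappa_\ell*W)e+\Vert e\Vert_{L^2}^2.\]
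By convexity, $\int\Phi(w)=\int\Phi(w_D-e)\ge\int\Phi(w_D)-\int We$. We subtract, and use convexity again together with \eqref{Eq:H1}:
\[\int\Phi'(w)\,\Gamma_\ell*m\le\int(W-\kappa_\ell*W)e+C\delta=\int\n(\Gamma_\ell*W)\cdot\n e+C\delta.\]
The function $\Gamma_\ell*W$ is invariant and belongs to $\mathscr C_c^\infty(D)$. By \eqref{Eq:q}, $Cw_D-\Gamma_\ell*W\in\cC$ for large $C$. Thus \eqref{Eq:Cone} bounds the last integral by $C\int\n w_D\cdot\n e=C\delta$.
\end{proof}

Let $H=\{x\cdot\nu>\lambda\}$, with $\nu\in\mathbb S^{k-1}$ and $\lambda\in\R$, and let $\sigma$ be the reflection in $\partial H$. The polarisation $w^H$ equals $\max(w,w\circ\sigma)$ in $H$ and $\min(w,w\circ\sigma)$ elsewhere. The open set
\[\O^H:=\big((\O\cup\sigma\O)\cap H\big)\cup(\O\cap\sigma\O)\]
has symmetral $D$. The function $w^H$ lies in $W_0^{1,2}(\O^H)$ and has the same integral and Dirichlet energy as $w$, see \cite{BS}. Expanding the square, we find
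\begin{equation}\label{Eq:Pol}
\Vert\n(w_{\O^H}-w^H)\Vert^2_{L^2}=T(\O^H)-T(\O)\le\delta(\O),\qquad\text{ and so }\quad\delta(\O^H)\le\delta(\O).
\end{equation}

We now choose the centre. Let $t_0:=\frac12\max w_D$ and $\zeta:=\Phi'_{t_0}(w_D)\in\cC\cap\mathscr C_c^\infty(D)$. Let $z_\O$ be a maximum point of $z\mapsto\int w(\cdot+z)\zeta$ on $\R^k$. After a translation we may assume that $z_\O=0$. We then say that $\O$ is \emph{centred}, and we have
\begin{equation}\label{Eq:Centre}
\int w\,\n_x\zeta=0.
\end{equation}
For $\O=D$ the only maximum point is $0$. Indeed, with $\Phi=\Phi_{t_0}$ and $w_z=w_D(\cdot+z)$,
\[\int(w_D-w_z)\zeta=\int\big(\Phi(w_z)-\Phi(w_D)-\Phi'(w_D)(w_z-w_D)\big)\ge0.\]
Equality forces $w_z=w_D$ on the bounded set $\{w_D>t_0\}$, and therefore $z=0$.

\begin{lemma}\label{Le:Compact}
If the sets $\O_n$ are centred and $\delta(\O_n)\to0$, then $w_{\O_n}\to w_D$ in $L^1(\R^d)$ and $(w_{\O_n}-w_D)_+\to0$ uniformly.
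\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Compact}]
The second claim follows from the first and from \eqref{Eq:Mean}, by letting $n\to\infty$ and then $\ell\to0$. Since the centre of $D$ is unique, it is enough to prove the first claim along a subsequence and up to translations in $x$.

Let $w_n:=w_{\O_n}$. By \eqref{Eq:H1}, $w_n^\sh\to w_D$ in $L^2$. We translate so that $\liminf w_n(P_n)\ge\max w_D$ at some points $P_n=(0,y_n)\in\O_n$. Along a subsequence, $P_n\to P_0$, and $w_n\to w_\infty$ almost everywhere and in $L^p_{loc}$ for all finite $p$. As $\Delta w_\infty\ge-1$, we may use the upper semicontinuous representative $w_\infty=\lim_{\ell\to0}\kappa_\ell*w_\infty$. Fatou's lemma on the sections gives $w_\infty^\sh\le w_D$. With \eqref{Eq:Mean} we obtain
\begin{equation}\label{Eq:Max}
w_\infty(P_0)=\max w_\infty=\max w_D.
\end{equation}

If $w_\infty(P)>t>0$, then $\Gamma_\ell*\Phi_t'(w_n)$ is bounded below near $P$ for large $n$. By Lemma \ref{Le:Holes}, $-\Delta w_\infty=1$ near $P$. Thus $w_\infty$ is continuous on $\R^d$ and solves $-\Delta w_\infty=1$ wherever it is positive. For every $H$ as above, $w_{\O_n^H}\to w_\infty^H$ locally by \eqref{Eq:Pol}. So $w_\infty^H$ has the same two properties.

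Let $O$ be the component of $\{w_\infty>0\}$ that contains $P_0$, and let $H$ contain the axis $\{x=0\}$. Near $P_0$ the function $w_\infty^H-w_\infty$ is harmonic and non-negative, and it vanishes at $P_0$ by \eqref{Eq:Max}. It therefore vanishes near $P_0$, and in all of $O$ by analytic continuation. Hence $w_\infty(\sigma P)\ge w_\infty(P)$ for $P\in O\setminus H$. For such $P$ we also have $\sigma P\in O$: join $P$ to $P_0$ inside $O$, and reflect the part of the path that precedes its first visit to $\partial H$.

The continuous function $\psi:=w_\infty\one_O$ thus satisfies $\psi\circ\sigma\ge\psi$ outside $H$. If $|x|<|x'|$, taking for $\partial H$ the bisector of $x$ and $x'$ gives $\psi(x,y)\ge\psi(x',y)$. Therefore $\psi=\psi^\sh\le w_D$. Since $\Delta\psi\ge-1$ in $\R^d$, the function $w_D-\psi\ge0$ is superharmonic in $D$. It vanishes at $P_0\in D$, and $D$ is connected, so $\psi=w_D$. Finally $\int w_n\le\int w_D\le\int w_\infty$, so $w_\infty=w_D$ and the convergence holds in $L^1(\R^d)$.
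\end{proof}

The following proposition is the main step of the proof.

\begin{proposition}\label{Pr:Int}
Let $K\subset D$ be compact. If $\O$ is centred, then $m(K)\le C\delta$, and there is a function $\rho\ge0$ such that
\[|w-w_D|\le C\sqrt\delta+\rho\ \text{ in }K,\qquad\int_K\rho\le C\delta.\]
In particular, $w$ being bounded, $\int_K(w-w_D)^2\le C\delta$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{Pr:Int}]
Since $w$ and $m(K)$ are uniformly bounded, we may assume that $\e:=\sqrt\delta$ is small. Choose $t>0$ with $K\cup\operatorname{supp}\zeta\subset\{w_D>5t\}$, and set $K_t:=\{w_D\ge t\}$. Fix a connected $O(k)$-invariant open set $U$ with $K_t\subset U\Subset D$.

We apply Lemma \ref{Le:Holes} with a threshold below $\min_{\overline U}w_D$. By Lemma \ref{Le:Compact} the integrand is bounded below on $U$, so $m(U)\le C\delta$. Let $\rho$ be the Newtonian potential of $m|_U$. When $d=2$, we add a constant to the kernel to make it positive on $U-U$. Then
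\[w=w_D+h-\rho\ \text{ in }U,\qquad\Delta h=0,\qquad\rho\ge0,\qquad\int_U\rho\le C\delta.\]
It remains to show that $|h|\le C\e$ in $K$.

\medskip\noindent\emph{Step 1: $h$ is almost invariant.}
Take $H=\{x_1>0\}$. Polarisation is a contraction of $L^1$ and $w_D^H=w_D$, so $w_{\O^H}$ is also close to $w_D$ in $L^1$, by \eqref{Eq:Pol}. It therefore has a decomposition of the same kind, with a harmonic part $h'$. Define
\[a:=w-w\circ\sigma,\qquad h^\pm:=\tfrac12\big((h'-h'\circ\sigma)\pm(h-h\circ\sigma)\big).\]
The functions $h^\pm$ are harmonic in $U$ and odd in $x_1$. In $H$ we have $w^H-w^H\circ\sigma=|a|$. So \eqref{Eq:Pol} shows that the positive and negative parts of $a$ satisfy
\begin{equation}\label{Eq:apm}
\Vert h^\pm-a_\pm\Vert_{L^1(U\cap H)}\le C\e.
\end{equation}

Substitute $x_1=|\xi|$ with $\xi\in\R^3$. The quotients $h^\pm/x_1$ become harmonic functions on a connected open subset of $\R^{d+2}$. By \eqref{Eq:apm} their negative parts have $L^1$ norm at most $C\e$ there. The mean value property then bounds them below by $-C\e$ on compact subsets. The Harnack inequality provides numbers $M^\pm\ge0$ such that
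\begin{equation}\label{Eq:Harnack}
M^\pm\le\frac{h^\pm}{x_1}+C\e\le CM^\pm\quad\text{ in }K_t\cap H.
\end{equation}

Since $\min(a_+,a_-)=0$, \eqref{Eq:apm} gives $\int_{K_t\cap H}\min(h^+,h^-)\le C\e$. Hence
\[\min(M^+,M^-)\le C\e.\]
On the other hand, $\partial_1\zeta$ is odd in $x_1$ and non-positive in $H$. So \eqref{Eq:Centre} means that $\int_Ha_+|\partial_1\zeta|=\int_Ha_-|\partial_1\zeta|$. By \eqref{Eq:apm} and \eqref{Eq:Harnack},
\[\max(M^+,M^-)\le C\min(M^+,M^-)+C\e.\]
It follows that $|h-h\circ\sigma|=|h^+-h^-|\le C\e$ in $K_t$. By invariance the same bound holds, with the same constant, for every half-space $\{x\cdot\nu>0\}$. If $\overline h$ is the average of $h$ over $O(k)$, we conclude that $|h-\overline h|\le C\e$ in $K_t$.

\medskip\noindent\emph{Step 2: $\overline h$ is small.}
By Lemma \ref{Le:Compact}, the harmonic function $\overline h$ tends to $0$ in $\mathscr C^2(K_t)$ as $\delta\to0$. For small $\delta$ we thus have $|\overline h|\le t$ and $|q_{\overline h}|\le q$ in $K_t$, so that
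\[\phi:=(w_D+\overline h-3t)_+\one_{K_t}\in\cC.\]
The same lemma gives $w\le3t$ outside $K_t$. By Step 1, $\Vert(w-3t)_+-\phi\Vert_{L^1}\le C\e$. As $\sh$ is a contraction that fixes $\phi$, we may replace $w$ by $w^\sh$ in this bound, and then by $w_D$ thanks to \eqref{Eq:H1}. Hence $\int_{\{w_D>4t\}}|\overline h|\le C\e$, and so $|\overline h|\le C\e$ in $K$.
\end{proof}

\subsection{The estimate up to the boundary}
We now assume that $D$ is smooth. Let $\tw$ be a smooth invariant function on $\R^d$ that equals $w_D$ in $\overline D$, is negative outside $\overline D$, and is constant near infinity. Its gradient does not vanish on $\partial D$, and so $\widehat D$ is smooth as well. When $D_y\ne\emptyset$, let $\Lambda(y)$ be the value of $|\n\tw|^2$ on the sphere $\partial(D_y)\times\{y\}$. It lies between two positive constants.

The function $\Lambda$ is the Lagrange multiplier of the constraints $|\O_y|=|D_y|$. It need not be continuous, but the following one-sided bounds are all we need.

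\begin{lemma}\label{Le:Lambda}
On the sections where $D_y\neq\emptyset$, we have $|\n\tw|^2\ge\Lambda-C|\tw|$ in $D$, and $|\n\tw|^2\le\Lambda+C|\tw|$ outside $D$.
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Lambda}]
Let $b$ be the signed distance to $\partial D$, positive in $D$. The sections of the sets $\{b>s\}$ are centred balls, so $b$ is non-increasing in $r$. Set $F:=|\n\tw|^2+Lb$. On $\partial D$ we have $q=|\n\tw|q_b$ and
\[q_F=2\n\tw\cdot\n q-2q^2+Lq_b.\]
At a boundary point where $q_b=0$, the positive harmonic function $q$ vanishes, and the Hopf lemma in $\widehat D$ gives $\n\tw\cdot\n q>0$. By compactness, $q_F>0$ on $\partial D$ for large $L$. So $F$ is non-increasing in $r$ in some tube $\{|b|<b_0\}$.

Since $b$ is monotone, the radial segment from a point of the tube to $\partial(D_y)\times\{y\}$ stays in the tube. Thus, within the tube, $F\ge\Lambda$ in $D$ and $F\le\Lambda$ outside $D$. This proves the lemma there. Away from the tube, $|\tw|$ is bounded below and the claim is trivial.
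\end{proof}

\begin{proposition}\label{Pr:Bd}
If $D$ is smooth and $\O$ is centred, then $|\O\triangle D|+\Vert\n(w-w_D)\Vert_{L^1(\R^d)}\le C\sqrt\delta$.
\end{proposition}
\begin{proof}[Proof of Proposition \ref{Pr:Bd}]
We may assume that $\delta$ is small. Let $\eta>0$ be a small number to be fixed. Constants depend on $\eta$ only where indicated. Take a smooth $\theta$ with values in $[0;1]$, equal to $1$ on $\{\tw\ge-\eta\}$ and supported in $\{\tw>-2\eta\}$. Set
\[\O':=\O\cap\{\tw>-2\eta\},\qquad u:=\theta w,\qquad\chi:=u-\tw,\]
\[N:=\int_{\O'}|\n\chi|^2,\qquad V:=|\O\setminus\O'|,\qquad\beta:=\int_{\O'\triangle D}|\tw|.\]

\noindent\emph{Step 1: an energy bound.}
Expanding the square, we find
\begin{equation}\label{Eq:Feld}
N=\Big(T(D)+\int|\n u|^2-2\int u\Big)+2\int u(1+\Delta\tw)+\int(\one_{\O'}-\one_D)|\n\tw|^2.
\end{equation}
Testing the equation of $w$ with $\theta^2w$ shows that the first term equals $\delta+\int(1-\theta)^2w+\int w^2|\n\theta|^2$. By Lemma \ref{Le:Compact}, $w\to0$ uniformly outside $D$ as $\delta\to0$. So this term is at most $\delta+o(1)(V+\beta)$ for fixed $\eta$.

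The second term is at most $C\beta$, because $|1+\Delta\tw|\le C|\tw|\one_{D^c}$. For the third one, $\O^\sh=D$ gives $\int(\one_{\O'}-\one_D)\Lambda=-\int_{\O\setminus\O'}\Lambda\le-cV$. By Lemma \ref{Le:Lambda} it is at most $C\beta-cV$. Hence, for $\delta$ small in terms of $\eta$,
\begin{equation}\label{Eq:NV}
N+V\le C(\delta+\beta).
\end{equation}

\noindent\emph{Step 2: a trace bound.}
By Proposition \ref{Pr:Int}, $\int_{\{\tw\ge\eta\}}\chi^2\le C_\eta\delta$. Therefore $|\{\tw\ge\eta\}\setminus\O|\le C_\eta\delta$, and there is $s_1\in(\eta;2\eta)$ with $\int_{\{\tw=s_1\}}\chi^2\le C_\eta\delta$.

The flow of $\n\tw/|\n\tw|^2$ identifies $\{-2\eta\le\tw\le s_1\}$ with $\partial D\times[-2\eta;s_1]$. The last coordinate is $s=\tw$, and the bi-Lipschitz constants are independent of $\eta$. On almost every flow line, $u$ is a $W^{1,2}$ function of $s$. It vanishes at $s=-2\eta$, and almost everywhere outside the trace $A$ of $\O'$ on the line. Let $s_0$ be its last zero and $n:=\int_A(u'-1)^2ds$.

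Up to a null set, $A=A_0\cup(s_0;s_1)$ with $A_0:=A\cap(-2\eta;s_0)$. Since $\int_{A_0}u'=u(s_0)=0$, the Cauchy-Schwarz inequality gives $|A_0|\le n$. Moreover $|s_0|=|\chi(s_0)|\le|\chi(s_1)|+2\sqrt{\eta n}$. Thus
\[\int_{A\triangle(0;s_1)}|s|\,ds\le\tfrac12s_0^2+2\eta|A_0|\le\chi(s_1)^2+6\eta n.\]
Integrating over $\partial D$, we get $\beta\le C\eta N+C_\eta\delta$.

\medskip\noindent\emph{Step 3: conclusion.}
We fix $\eta$ so small that this bound and \eqref{Eq:NV} give $N+V+\beta\le C\delta$. For small $\e>0$ we have $|\O\triangle D|\le V+C\e+\beta/\e$, and so $|\O\triangle D|\le C\sqrt\delta$. In $\O\cap D$ we have $\chi=w-w_D$. Hence $\Vert\n(w-w_D)\Vert_{L^1(D)}\le C\sqrt\delta$ and
\[\int_{\O\setminus D}|\n w|^2\le\int_D|\n w_D|^2-\int_{\O\cap D}|\n w|^2\le C\sqrt\delta.\]
As $|\O\setminus D|\le C\sqrt\delta$, the Cauchy-Schwarz inequality gives $\Vert\n w\Vert_{L^1(\O\setminus D)}\le C\sqrt\delta$.
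\end{proof}

\subsection{The asymmetry of the source}
For $\e>0$ and a measurable function $\tau=\tau(y)\ge0$, let $Z_{\tau,\e}:=\{|w_D-\tau|\le\e+|w-w_D|\}$.

\begin{lemma}\label{Le:Source}
Let $D$ be admissible, $f:\O\to[0;1]$ and $\varpi:D\to[0;1]$. For every $\e>0$,
\[\int|f-f^\sh|\,\varpi\le\frac{\cD_1(f)}\e+\sup_\tau\int_{Z_{\tau,\e}}\varpi.\]
\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Source}]
By the layer cake formula it suffices to treat $f=\one_E$. By \eqref{Eq:q}, $E^\sh=\{w_D>\tau\}$ for some $\tau(y)\ge0$. We have $\int_E\tau=\int_{E^\sh}\tau$, and $w\prec w_D$ by Lemma \ref{Le:Cone}. Therefore
\begin{align*}
\cD_1(\one_E)=\int(w_D-\tau)_+-\int_E(w-\tau)&\ge\int(w-\tau)_+-\int_E(w-\tau)\\&=\int_E(\tau-w)_++\int_{E^c}(w-\tau)_+.
\end{align*}
Outside a set of measure $\cD_1(\one_E)/\e$, we thus have $w\ge\tau-\e$ in $E$ and $w\le\tau+\e$ in $E^c$. Every point of $E\triangle E^\sh$ where this holds belongs to $Z_{\tau,\e}$.
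\end{proof}

\begin{proof}[Proof of Theorem \ref{Th:Main}]
Let $\O$ be centred. Propositions \ref{Pr:Red} and \ref{Pr:Bd} give $\alpha(\O,0)^2\le C\delta\le C\cD_j(f)$.

To estimate $\mathscr A(f,0)$, let $g:=w_D-\tau$ and $M:=2|w-w_D|$. Then $Z_{\tau,\e}\subset\{|g|\le2\e\}\cup\{|g|\le M\}$. In polar coordinates on the sections, $\int_{\{|g|\le2\e\}}|\n_xw_D|\le C\e$. For the second set, let $\phi:=\max(-M,\min(g,M))$. On almost every section, $0\le M-\phi\in W^{1,1}(\R^k)$. Since $\operatorname{div}(x/|x|)$ is a non-negative measure, $\int\partial_r(M-\phi)\le0$. Thus, by Proposition \ref{Pr:Bd},
\[\int_{\{|g|\le M\}}|\n_xw_D|\le-\int\partial_r\phi+\int|\n_xM|\le2\int|\n_xM|\le C\sqrt\delta.\]
We apply Lemma \ref{Le:Source} to $f/\Vert f\Vert_{L^\infty}$, with $\varpi$ a multiple of $|\n_xw_D|$, and optimise in $\e$. This gives $\mathscr A(f,0)^2\le C(\cD_1(f)+\delta)$, and Proposition \ref{Pr:Red} ends the proof.
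\end{proof}

\section{Proof of further results}
From now on $\lambda:=\lambda_1(D)$, and $\varphi>0$ is the normalised first eigenfunction of $D$. It is unique, so $\varphi\in\cC$ by the P\'olya-Szeg\H o inequality.

\subsection{Proof of Corollary \ref{Co:p}}
Let $u=u_{f,\O}$ and $v=u_{f^\sh,D}\le\Vert f\Vert_{L^\infty}w_D$. For finite $p$, apply Theorem \ref{Th:Main} to $j(t)=t^p$ and use
\[\Vert v\Vert_{L^p}^p-\Vert u\Vert_{L^p}^p\le p\Vert v\Vert_{L^p}^{p-1}\big(\Vert v\Vert_{L^p}-\Vert u\Vert_{L^p}\big).\]
For $p=\infty$, take $0<s<\Vert u\Vert_{L^\infty}$, and let $g$ be the normalised characteristic function of $\{u^\sh>s\}$. Then $\Vert f\Vert_{L^\infty}\int gw_D\ge\int gv\ge s$. We use \eqref{Eq:Cheb} and let $s\to\Vert u\Vert_{L^\infty}$:
\[\Vert v\Vert_{L^\infty}-\Vert u\Vert_{L^\infty}\ge c\Vert u\Vert_{L^\infty}\cD_1(f).\]
Since $\cD_1(f)$ is bounded and $\Vert v\Vert_{L^\infty}\ge c$, the left-hand side is at least $c\,\cD_1(f)$. The case $p=1$ concludes.

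For the eigenvalue, let $u\ge0$ be a first eigenfunction of $\O$, which is bounded, and let $f=\lambda_1(\O)u$. By \eqref{Eq:Cheb} and Proposition \ref{Pr:Red},
\[\Big(\frac{\lambda_1(\O)}\lambda-1\Big)\int\varphi u^\sh=\int\varphi(v-u^\sh)\ge c\,\cD_1(f)\ge c\,\lambda_1(\O)\,\delta\int u^\sh w_D.\]
As $\varphi\le Cw_D$, this is the first inequality. The second one is Proposition \ref{Pr:Bd}.\qed

\subsection{Proof of Theorem \ref{Th:Further}}
\begin{enumerate}
\item\underline{Interior stability without smoothness:}
Let $\O$ be centred. The bounded function $\chi:=w-w_D$ solves $\Delta\chi=m$ in $D$. If $K'\subset D$ is a compact neighbourhood of $K$, the Caccioppoli inequality gives
\[\int_K|\n\chi|^2\le C\int_{K'}\chi^2+Cm(K').\]
So \eqref{Eq:Int1} follows from Proposition \ref{Pr:Int}.

For \eqref{Eq:Int2}, let $\e>\sqrt{\delta+\cD_1(f)}$. By the same proposition,
\[Z_{\tau,\e}\cap K\subset\{\rho>\e\}\cup\{|w_D-\tau|\le C\e\}.\]
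The first set meets $K$ in measure at most $C\e$. So does the second one, because $r^{k-1}\le C|\partial_rw_D|$ in $K$ when $k\ge2$, by \eqref{Eq:q}. We conclude by Lemma \ref{Le:Source} with $\varpi=\one_K$.

\item\underline{The heat equation:}
Write $S_t=S_t^D$, and $\psi_1\preceq\psi_2$ when $\psi_2-\psi_1\in\cC$. We use two known facts.
\begin{itemize}
\item $S_t$ preserves $\cC$, and $S_t^\O f\prec S_tf^\sh$ \cite{ALT,BS}. Indeed $S_t^\O f\le(\one_\O\,p_{t/n}*)^nf\prec(\one_D\,p_{t/n}*)^nf^\sh$, and the last term tends to $S_tf^\sh$.
\item In a smooth bounded connected domain, the Dirichlet heat kernel at a fixed time is comparable to the product of the distances of its two arguments to the boundary \cite{DS}.
\end{itemize}

\begin{lemma}\label{Le:Heat}
Every invariant $\psi\in\mathscr C^\infty(\overline D)$ that vanishes on $\partial D$ satisfies $\psi\preceq C_\psi\varphi$. For every bounded $g\in\cC$ and every $t>0$, we have $S_tg\succeq c_t(\int gw_D)\varphi$.
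\end{lemma}
\begin{proof}[Proof of Lemma \ref{Le:Heat}]
Write $\psi=\omega w_D$ with $\omega\in\mathscr C^\infty(\overline D)$ invariant. Then $q_\psi=\omega q+w_Dq_\omega$, and $w_D\le Cq$ by the Hopf lemma in $\widehat D$. Hence $\psi\preceq Cw_D$. Also $w_D\preceq C\varphi$, by Lemma \ref{Le:Cone} and \eqref{Eq:Hopf}. This proves the first claim.

For $s\in[t/2;t]$ we have $S_sg\ge\gamma w_D$ with $\gamma=c_t\int gw_D$. So $q_{S_sg}$ is a non-negative solution of the heat equation in $\widehat D$, and is at least $\gamma q$ on the boundary. Denoting by $\widehat S$ the Dirichlet semigroup of $\widehat D$, the maximum principle gives $q_{S_tg}\ge\gamma(q-\widehat S_{t/2}q)$. The function $q-\widehat S_{t/4}q$ is non-negative and not zero, so the kernel bounds yield
\[q-\widehat S_{t/2}q\ge\widehat S_{t/4}(q-\widehat S_{t/4}q)\ge c\,\widehat S_{t/2}q.\]
Therefore $q-\widehat S_{t/2}q\ge cq$, and $S_tg\succeq c\gamma w_D\succeq c'\gamma\varphi$.
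\end{proof}

Let $e^f_t:=S_tf^\sh-(S_t^\O f)^\sh$. The first fact above gives
\begin{equation}\label{Eq:P1}
\int g\,e^f_{t+s}\ge\int(S_sg)\,e_t^f\ge0\quad\text{ for bounded }g\in\cC.
\end{equation}
In particular $\exp(\lambda t)\int\varphi e_t^f$ is non-decreasing. We claim that
\begin{equation}\label{Eq:P2}
\int_0^t\int e_s^f\,ds\le C_t\int\varphi\,e_t^f.
\end{equation}
To see this, sum \eqref{Eq:P1} over $n$ steps of length $h=t/n$. As $e_0^f=0$,
\[\int ge_t^f+\sum_{i=0}^{n-1}\int(g-S_hg)e^f_{ih}\ge0.\]
Take $g=C\varphi-w_D\in\cC$ and let $n\to\infty$. We get
\[\int w_De_t^f+\int_0^t\int e_s^f\,ds\le C\int\varphi e_t^f+C\lambda\int_0^t\int\varphi e_s^f\,ds,\]
which implies \eqref{Eq:P2}.

Next consider $f=1$, and let $F(s):=\exp(\lambda s)\int\varphi e^1_s$. Fix $t_1>0$ and let $s\ge t_1$. By Lemma \ref{Le:Heat}, $S_s1\preceq C\exp(-\lambda s)\varphi$. Hence
\begin{equation}\label{Eq:P3}
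\int e^1_{2s}=\int(S_s1)^2-\int(S_s^\O1)^2\le2\int(S_s1)e_s^1\le C\exp(-2\lambda s)F(s).
\end{equation}
By \eqref{Eq:P1} and Lemma \ref{Le:Heat}, the left-hand side is at least $c\exp(-2\lambda s)F(2s-t_1)$. So $F(2s-t_1)\le CF(s)$. Since $F$ is monotone, iteration gives $F(s)\le Cs^LF(2t_1)$ for some $L$ and all $s\ge t_1$. We use \eqref{Eq:P2} on $(0;2t_1)$ and \eqref{Eq:P3} afterwards:
\[\delta=\int_0^\infty\int e_s^1\,ds\le CF(2t_1).\]

We return to a general $f$, and choose $t_1=t/16$. For $s\in[t/4;t/2]$, \eqref{Eq:P1} and Lemma \ref{Le:Heat} give
\[\int e_s^f=\int f^\sh S_s1-\int fS_s^\O1\ge\int f^\sh e_s^1\ge cF(t/8)\ge c\delta.\]
As in Proposition \ref{Pr:Red}, the deficit at time $t$ equals $\int ge_t^f$ for a bounded $g\in\cC$ with $\int gw_D\ge c$. By \eqref{Eq:P1} and Lemma \ref{Le:Heat} it is at least $c\int\varphi e^f_{t/2}$. By \eqref{Eq:P2} it is therefore at least $c\delta$, and Proposition \ref{Pr:Bd} concludes.

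\item\underline{Sharpness:}
Let $A_\e P:=P+\e P_de_1$, $\O_\e:=A_\e D$ and $f_\e:=f^\sh\circ A_\e^{-1}$. Then $\O_\e^\sh=D$ and $f_\e^\sh=f^\sh$. The function $U_\e:=u_{f_\e,\O_\e}\circ A_\e$ solves $-\operatorname{div}(A_\e^{-1}A_\e^{-T}\n U_\e)=f^\sh$ in $D$. It is thus a smooth function of $\e$ with values in $W^{1,2}_0(D)$, and $U_0=v$. By convexity,
\[0\le\int_Dj(v)-\int_{\O_\e}j(u_{f_\e,\O_\e})\le\int_Dj'(v)(v-U_\e).\]
The right-hand side is smooth, non-negative and zero at $\e=0$, so it is $O(\e^2)$. The covariance of the coordinates $P_1$ and $P_d$ vanishes on every translate of $D$, and is a fixed non-zero multiple of $\e$ on $\O_\e$. Hence $\alpha(\O_\e)\ge c|\e|$.

For the source, take $\O=D$, a ball $B\Subset D$ centred on the axis, and $f_\e:=\one_{A_\e B}$. Let $\psi:=u_{j'(v),D}$, which is even in $x_1$ and lies in $W^{2,1}(D)$. By convexity,
\[\cD_j(f_\e)\le\int\psi(\one_B-f_\e)=\int_B\Big(\psi-\frac{\psi\circ A_\e+\psi\circ A_{-\e}}2\Big)=O(\e^2).\]
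For small $z$, the normal displacement from $B$ to $A_\e B-z$ is $(\e P_de_1-z)\cdot\nu_B+O(\e^2+|z|^2)$. On $\partial B$ the function $P_d\,\nu_{B,1}$ is not a linear combination of the components of $\nu_B$, and $|\n_xw_D|>0$ almost everywhere. So $\inf_z\mathscr A(f_\e,z)\ge c|\e|$.\qed
\end{enumerate}

\end{document}
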